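\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\DD{{\mathcal D}}
\newcommand\dd{{\mathfrak d}}
\newcommand\ff{{\mathfrak f}}
\newcommand\GK{{\rm GKdim}\,}
\newcommand\ad{{\rm ad}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Der{{\rm Der}\,}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Modules for foliations and Lie algebroids]{Simple modules of finite Gelfand--Kirillov dimension for foliations and Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lie--Rinehart algebra of finite type with finitely many fixed points, such as a solenoidal Lie algebra, a singular foliation with isolated zeros, or the algebra of vector fields on an affine cone. We prove that a simple module for the Lie algebra $L$ has finite Gelfand--Kirillov dimension if and only if it embeds in a simple module for a tensor power of a noetherian algebra of jets. No grading, smoothness or action of functions is assumed. As a consequence, the dimension is an integer and satisfies a Bernstein inequality.
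\end{abstract}

\maketitle

\section{Introduction}

Mathieu \cite{Mat} classified the simple Virasoro modules with finite-dimensional weight spaces. Billig and Futorny did the same for vector fields on a torus \cite{BF2}. In \cite{BF1} they gave a conceptual proof of Su's classification \cite{Su} of simple cuspidal modules for the solenoidal Lie algebras $W_\mu$. Both papers rest on one principle: a small module for a Lie algebra of vector fields comes from a module on which the functions also act. The weight theory has since been extended to other algebras, see for instance \cite{GS, LX}.

The algebra $W_\mu$ consists of the vector fields tangent to a linear foliation of a torus. We ask whether the principle holds for arbitrary foliations, for Lie algebroids, and on singular varieties. Weight decompositions are not available there, and the natural replacement for cuspidality is finite Gelfand--Kirillov dimension. The answer is positive, provided that we use functions on a power of the variety.

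Let $X={\rm Spec}\,A$ be an affine scheme of finite type over $\C$, and let $L$ be a Lie--Rinehart algebra which is finitely generated as an $A$-module. Assume that the vector fields given by $L$ have only finitely many common zeros. This covers:

$\bullet$ all algebraic foliations with finitely many zero-dimensional leaves, whether their other leaves are closed or dense;

$\bullet$ all vector fields on a variety with isolated singularities, on an affine toric variety, or on an arbitrary affine cone;

$\bullet$ all Lie algebroids whose anchor is non-zero outside a finite set.

Let $\DD_r$ be the noetherian algebra whose modules are the spaces with compatible actions of $A$ and $L$, in which $L$ acts through its jets of order less than $r$. A module for $\DD_r^{\otimes k}$ is an $L$-module under the diagonal action. We call it a \emph{$k$-point module}. Our main result, Theorem \ref{main}, says that for a simple module $M$ over the Lie algebra $L$ the following are equivalent:

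$\bullet$ $M$ has finite Gelfand--Kirillov dimension;

$\bullet$ $M$ is annihilated by a many-variable version of the differentiators of \cite{BF2};

$\bullet$ $M$ is a submodule of a simple $k$-point module, for some $k$.

The $k$-point module can be chosen to have the same dimension as $M$. Hence $\GK M$ is an integer, and it is at least $k$ times the smallest dimension of a leaf. For $W_\mu$ we also list the simple one-point modules, and in rank at least two all simple modules of dimension less than $2$.

In general one cannot expect an explicit list, since every finite-dimensional Lie algebra is an example with $X$ a point. The theorem is a reduction to noetherian algebras. For $k\ge2$ we do not determine which simple $k$-point modules contain a simple $L$-submodule. Some hypothesis on the zeros of $L$ is necessary, see Remark \ref{need}.

Earlier work without weights has mostly concerned smooth varieties and modules on which $A$ is already given to act \cite{BFN, BI, BoR}. For such modules Billig and Rocha \cite{BR1, BR2} proved a Bernstein inequality and studied the case of minimal growth. For the Witt algebra, configurations of points appear in the work of Petukhov and Sierra on Poisson ideals \cite{PS}, and homomorphisms to tensor products of jet algebras appear in Pham's orbit method \cite{Ph}. Billig and Mazorchuk \cite{BM} embed simple $\mathfrak{sl}_2$-modules in simple modules over a jet algebra of the circle, and we borrow their word \emph{envelope}.

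Our envelope is a dual, many-point form of the $A$-cover of \cite{BF1, BF2}. The main difficulty is to find the differentiators. In those papers they are ultimately obtained from the representation theory of the Witt algebra, and $L$ need not contain a Witt subalgebra. We use instead a dimension count, which gives relations that hold up to a large degree. We then show that if such a relation fails in some degree, the failure produces a relation with fewer variables. A relation with the fewest variables therefore holds in all degrees.

Section 2 sets up the class of Lie algebras. Section 3 introduces $k$-point modules. In Section 4 we prove that differentiators exist, and in Section 5 we construct the envelope and prove the main theorem. Section 6 treats solenoidal algebras.

\section{Lie--Rinehart algebras and their modules of polynomial growth}

Unadorned tensor products are over $\C$. Let $A$ be a finitely generated commutative algebra and $X={\rm Spec}\,A$. By points of $X$ we mean closed points.

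\begin{dfn}
A \emph{Lie--Rinehart algebra} \cite{Ri} is a Lie algebra $L$ which is an $A$-module and acts on $A$ by derivations, so that $(f\xi)(g)=f\xi(g)$ and
\begin{equation}\label{br}
[f\eta,g\xi]=fg[\eta,\xi]+f\eta(g)\xi-g\xi(f)\eta
\end{equation}
for $f,g\in A$ and $\xi,\eta\in L$. It is \emph{of finite type} if it is a finitely generated $A$-module. The map $L\to\Der A$ is the \emph{anchor}. A point is \emph{fixed} if all functions $\xi(f)$ vanish at it.
\end{dfn}

From now on $L$ is of finite type. An $L$-module is a module for the underlying Lie algebra, and $U=U(L)$. Formula \eqref{br} gives
\begin{equation}\label{diff}
[f\eta,gh\xi]-[fh\eta,g\xi]=fg\,\big(\eta(h)\xi+\xi(h)\eta\big).
\end{equation}

\begin{dfn}
A \emph{presentation} of $\zeta\in L$ is a finite family $\eta_i,\xi_i\in L$ such that
$$\sum_i[f\eta_i,g\xi_i]=fg\zeta\quad\text{for all } f,g\in A.$$
Let $L^\sharp$ be the space of elements that have a presentation. We call $L$ \emph{admissible} if $\dim L/L^\sharp<\infty$.
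\end{dfn}

\begin{prp}
(1) $L^\sharp$ is an $A$-submodule and a Lie ideal.

(2) If $L$ has finitely many fixed points, then it is admissible.
\end{prp}
\begin{proof}
If $(\eta_i,\xi_i)$ presents $\zeta$, then $(h\eta_i,\xi_i)$ presents $h\zeta$. Applying $\ad\,\theta$ to the defining identity shows that the pairs $([\theta,\eta_i],\xi_i)$ and $(\eta_i,[\theta,\xi_i])$ together present $[\theta,\zeta]$. This proves (1).

By \eqref{diff}, $L^\sharp$ contains $\eta(h)\xi+\xi(h)\eta$, and in particular $\xi(h)\xi$. Hence it contains
$$\xi(h)^2\eta=\xi(h)\big(\eta(h)\xi+\xi(h)\eta\big)-\eta(h)\,\xi(h)\xi .$$
So the finitely generated $A$-module $L/L^\sharp$ is supported at the fixed points.
\end{proof}

The current algebras $A\otimes\mathfrak g$ with $\mathfrak g$ perfect and finite-dimensional are also admissible, although all their points are fixed. \emph{We assume from now on that $L$ is admissible.}

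Let $I$ be the annihilator of $L/L^\sharp$ in $A$. It has finite codimension. It is stable under $L$, because $\theta(h)\xi=[\theta,h\xi]-h[\theta,\xi]$. The algebra $A$ is finite over $\C+I$, so the latter is finitely generated by the Artin--Tate lemma. Fix a surjection
$$S=\C[u_1,\dots,u_\nu]\to\C+I,\qquad \nu\ge1,$$
sending each $u_j$ into $I$. Let $\Lambda\subset S$ be the space of linear forms. Choose a finite-dimensional $\Xi\subset L$ with $L=S\Xi$, and put $L_N=S_{\le N}\Xi$ and $L_\infty=L$.

Fix $c\ge1$ such that $[\Xi,\Xi]$ and $\Xi(\Lambda)\Xi$ lie in $L_c$, and every element of $\Lambda\Xi$ has a presentation with all $\eta_i,\xi_i\in L_c$. Then
\begin{equation}\label{deg}
[L_i,L_j]\subset L_{i+j+c},\qquad L_i(\Lambda)L_j\subset L_{i+j+c}.
\end{equation}
Let $U_N$ be spanned by the products $\theta_1\cdots\theta_q$ with $\theta_i\in L_{n_i}$ and $\sum(n_i+1)\le N$.

\begin{lem}\label{fg}
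The Lie algebra $L$ is finitely generated, and a cyclic module $Uv$ has
$$\GK Uv=\limsup_N\ \frac{\log\dim U_Nv}{\log N}.$$
\end{lem}
\begin{proof}
A monomial of positive degree at most $N$ has the form $fgu_j$ with $\deg f,\deg g\le N/2$. The presentations of the elements $u_j\xi$, $\xi\in\Xi$, therefore give
$$L_N\subset L_0+[L_{\lfloor N/2\rfloor+c},L_{\lfloor N/2\rfloor+c}].$$
Put $F=\C+L_{2c+1}\subset U$. By induction, $L_{2c+2^j}\subset F^{2^j}$. Hence $U_N\subset F^{2N}$, while $F^N\subset U_{(2c+2)N}$.
\end{proof}

\section{$AL$-modules}

An \emph{$AL$-module} is a module for both $A$ and $L$ such that $\xi(fv)=\xi(f)v+f(\xi v)$. The operators $f\circ\xi$ make it a module for the Lie--Rinehart algebra $A\otimes L$ over $A$.

Let $\dd\subset A\otimes A$ be the ideal of the diagonal. For $r\ge1$, the subspace $\dd^r(A\otimes L)$ is an ideal of $A\otimes L$ with zero anchor. The quotient $J_r$ is the Lie--Rinehart algebra of jets, and it is of finite type. Let $\DD_r$ be its enveloping algebra in the sense of \cite{Ri}. Thus $\DD_r$-modules are the $AL$-modules annihilated by $\dd^r(A\otimes L)$. For vector fields on a smooth variety these are called $r$-differentiable modules (see \cite{BR2, BM}).

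Put $A_k=A^{\otimes k}$. The algebra $\DD_r^{\otimes k}$ is the enveloping algebra of the Lie--Rinehart algebra
$$J_r^{[k]}=\bigoplus_{i=1}^k A_k\otimes_{A}J_r$$
over $A_k$. In the $i$-th summand, $A$ is the $i$-th factor of $A_k$.

\begin{dfn}
A \emph{$k$-point module} is a module for $\DD_r^{\otimes k}$, for some $r$. We let $\xi\in L$ act on it as the sum of the images of $1\otimes\xi$ in the $k$ tensor factors.
\end{dfn}

Let $\rho$ be the minimum over $x\in X$ of the dimension of the image of $L$ in $T_xX$.

\begin{prp}\label{bern}
(1) The algebra $\DD_r^{\otimes k}$ is noetherian. The Gelfand--Kirillov dimensions of its non-zero finitely generated modules are finite and are integers.

(2) Let $v$ be a vector in a $k$-point module whose annihilator in $A_k$ is a prime ideal $\mathfrak p$. Let $Y$ be the variety of $\mathfrak p$, let $K$ be its function field, and let $e$ be the dimension of the $K$-span of the image of $J_r^{[k]}$ in $\Hom(\mathfrak p,K)$. Then
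$$\GK \DD_r^{\otimes k}v\ \ge\ \dim Y+e\ \ge\ k\rho .$$
In particular, every non-zero $k$-point module has dimension at least $k\rho$.
\end{prp}
\begin{proof}
(1) Give degree $1$ to finitely many generators of the algebra $A_k$, and the same sufficiently large degree to finitely many generators of the $A_k$-module $J_r^{[k]}$. The associated graded algebra is then commutative and finitely generated, and \cite[Section 8.6]{MR} applies.

(2) The anchor spans a subspace of dimension at least $k\rho$ in the space of derivations $A_k\to K$. The derivations that vanish on $\mathfrak p$ form a space of dimension $\dim Y$. So $\dim Y+e\ge k\rho$.

Choose $\xi_1,\dots,\xi_e\in J_r^{[k]}$ and $h_1,\dots,h_e\in\mathfrak p$ with $\xi_i(h_j)=\epsilon\delta_{ij}$, where $\epsilon\in A_k\setminus\mathfrak p$. For multi-indices with $|\alpha|\le|\beta|$ we have
\begin{equation}\label{kash}
h^\beta\xi^\alpha v=\delta_{\alpha\beta}\,\beta!\,(-\epsilon)^{|\beta|}v .
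\end{equation}
Suppose $\sum F_\alpha\xi^\alpha v=0$, with the $F_\alpha$ in a vector space complement to $\mathfrak p$. Applying $h^\beta$ for $|\beta|$ maximal shows that $F_\beta=0$, so all $F_\alpha$ vanish. This gives the first inequality. Finally, every non-zero module over the noetherian ring $A_k$ has a vector with prime annihilator.
\end{proof}

\section{Differentiators}

The algebra $A_d$ acts on $L^{\otimes d}$. We refer to the $d$ \emph{places} of a tensor, and write $\la w\ra\in U$ for the image of $w\in L^{\otimes d}$ under multiplication. For $a\in A$ and $g\in\C[z_1,\dots,z_d]$, let $g[a]\in A_d$ be obtained by substituting for $z_i$ the function $a$ in the $i$-th place. Let $\dd_{ij}\subset A_d$ be the ideal of the diagonal in places $i$ and $j$, and put
$$\ff_d=\prod_{i<j}\dd_{ij},\qquad \Delta_d=\prod_{i<j}(z_j-z_i).$$
Then $\Delta_d[a]\in\ff_d$.

\begin{dfn}
The space of \emph{differentiators} of rank $d$ and order $b$ is
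$$\Omega_{d,b}=\la \ff_d^{\,b}L^{\otimes d}\ra\subset U .$$
\end{dfn}

Thus $\Omega_{1,b}=L$. For the Witt algebra, $\Omega_{2,b}$ is spanned by the differentiators of order $b$ of \cite{BF2}.

\begin{lem}\label{loc}
(1) The vectors of an $L$-module annihilated by $\Omega_{d,b}$ form a submodule.

(2) The bracket vanishes on $\dd^2(L\otimes L)$. Hence, for $w\in\dd_{i,i+1}^2L^{\otimes d}$, interchanging places $i$ and $i+1$ does not change $\la w\ra$.
\end{lem}
\begin{proof}
The ideals $\dd_{ij}$ are stable under the diagonal action of $L$, so $[L,\Omega_{d,b}]\subset\Omega_{d,b}$. This gives (1). Part (2) holds because the right-hand side of \eqref{diff} depends on $f\otimes g$ only through $fg$.
\end{proof}

Part (2) is the locality familiar from vertex algebras. If a tensor has been multiplied by $(z_i-z_j)^2[a]$, then its $i$-th and $j$-th factors may be moved past each other inside $\la\ \ra$.

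The goal of this section is the following theorem.

\begin{thm}\label{key}
Every non-zero $L$-module $M$ of finite Gelfand--Kirillov dimension has a non-zero submodule annihilated by some $\Omega_{d,b}$.
\end{thm}

For a non-zero $g\in\C[z_1,\dots,z_d]$ and $0\le N\le\infty$, put
$$M(g,N)=\big\{m\in M\ \big|\ \la g[\ell]L_N^{\otimes d}\ra m=0\text{ for all }\ell\in\Lambda\big\}.$$
For $d=0$ the polynomial $g$ is a non-zero constant, and $M(g,N)=0$. We say that $d$ is \emph{effective} if the ratio $N/(\deg g+1)^{\nu+1}$ is unbounded on the pairs $(g,N)$ in $d$ variables with $N<\infty$ and $M(g,N)\ne0$.

\begin{lem}\label{count}
If $M\ne0$ has finite Gelfand--Kirillov dimension, then some $d$ is effective.
\end{lem}
\begin{proof}
Take $v\ne0$. By Lemma \ref{fg}, $\dim U_Rv=O(R^\gamma)$ for some $\gamma$. Fix $d>\nu+2\gamma(\nu+2)$. For a large integer $s$, put $N=s^{\nu+2}$ and $R=d(N+c+4d)$. We look for $g_0\ne0$, of degree at most $s$ in each variable, such that
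\begin{equation}\label{g0}
\la g_0[\ell]L_{c+2d}^{\otimes d}\ra\,U_Rv=0\quad\text{for all }\ell\in\Lambda .
\end{equation}
For a fixed tensor and a fixed vector, the left-hand side is a polynomial map of $\ell$ of degree at most $ds$. Its values lie in $U_{R'}v$, with $R'=O(N)$. So \eqref{g0} is a system of $O(s^\nu N^{2\gamma})$ homogeneous linear equations in $(s+1)^d$ unknowns. For large $s$ it has a non-zero solution.

Put $g=g_0\,\Delta_d^6\,z_1\cdots z_d$. Since $\deg g=O(s)$, it is enough to show that $v\in M(g,N)$. Let $\ell\in\Lambda$, $f_j\in S_{\le N}$ and $\zeta_j\in\Xi$, and let $(\eta_{ji},\xi_{ji})_i$ be a presentation of $\ell\zeta_j$ in $L_c$. Consider
$$\Theta=\bigotimes_{j=1}^d\Big(\sum_i f_j\eta_{ji}\otimes\xi_{ji}\Big)\in L^{\otimes 2d}.$$
Label its places by the variables $y_1,z_1,\dots,y_d,z_d$, and put
$$P=g_0(z)\,\Delta_d(y)^2\prod_{i\ne j}(y_i-z_j)^2 .$$
In $P[\ell]\Theta$, replace each pair of places $(y_j,z_j)$ by its bracket and multiply the results. By the definition of a presentation, we obtain
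$$\la g[\ell]\,f_1\zeta_1\otimes\dots\otimes f_d\zeta_d\ra .$$

On the other hand, expand the $d$ commutators into $2^d$ terms. In each term, move $y_j$ to the left end if it stands to the left of $z_j$, and to the right end otherwise. No $y_j$ has to pass its own $z_j$, so Lemma \ref{loc} allows these moves. Each term then lies in $U\la g_0[\ell]L_{c+2d}^{\otimes d}\ra U_R$, and it annihilates $v$ by \eqref{g0}.
\end{proof}

The next lemma extends relations from bounded degree to all degrees. For $\xi\in L$ and $w=\sum f_\alpha\otimes m_\alpha\in A\otimes M$, put
$$\xi*w=\sum_\alpha(f_\alpha\xi)m_\alpha .$$

\begin{lem}\label{ext}
Let $d\ge1$, let $g\in\C[z_1,\dots,z_d]$ be non-zero of degree $D$, and let $g'$ be its leading coefficient with respect to $z_d$. Suppose that $M(g',N)=0$, where $N\le\infty$, and let $w\in A\otimes M(g,N+2c+2)$. Put
$$N_0=(D+1)^\nu(D+2d+c).$$
If $L_{N_0}*w=0$, then $L*w=0$.
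\end{lem}
\begin{proof}
Write $w=\sum f_\alpha\otimes m_\alpha$ with $m_\alpha\in M(g,N+2c+2)$. Let $p>N_0$ and assume that $L_{p-1}*w=0$. We must show that $L_p*w=0$. Let $e$ be the degree of $g$ in $z_d$, and put $E=e+2d-1+c$.

We claim that for $\ell\in\Lambda$, $f\in S_{\le p-E}$ and $\xi\in\Xi$,
\begin{equation}\label{head}
\la g'[\ell]L_N^{\otimes(d-1)}\ra\,\big((\ell^Ef\xi)*w\big)=0 .
\end{equation}
Take $\theta_1,\dots,\theta_{d-1}\in L_N$ and a presentation $(\eta_i,\xi_i)$ of $\ell\xi$ in $L_c$. Label $d+1$ places by $z_1,\dots,z_d,y$, and put
$$\Theta_\alpha=P[\ell]\sum_i\theta_1\otimes\dots\otimes\theta_{d-1}\otimes\ell^c\eta_i\otimes f_\alpha f\xi_i,\qquad P=g(z)\prod_{j<d}(y-z_j)^2 .$$
Let $\Theta'_\alpha$ be obtained from $\Theta_\alpha$ by interchanging the last two places.

Apart from the factor $f_\alpha$, the last place of $\Theta_\alpha$ has degree at most $2(d-1)+p-E+c\le p-1$. Hence $\sum_\alpha\la\Theta_\alpha\ra m_\alpha=0$.

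In $\Theta'_\alpha$ we may move the place $y$ to the left end. The product of the remaining factors then lies in $\la g[\ell]L_{N+2c+2}^{\otimes d}\ra$. Hence $\la\Theta'_\alpha\ra m_\alpha=0$.

The difference $\la\Theta_\alpha\ra-\la\Theta'_\alpha\ra$ is computed by the presentation, and we get
$$\sum_\alpha\big\la\overline P[\ell]\,\theta_1\otimes\dots\otimes\theta_{d-1}\otimes f_\alpha\ell^{c+1}f\xi\big\ra m_\alpha=0,\qquad \overline P=P|_{y=z_d}.$$
The leading term of $\overline P$ in $z_d$ is $g'z_d^{\,e+2d-2}$. The lower terms contribute nothing, since $L_{p-1}*w=0$. This proves \eqref{head}.

The relation \eqref{head} involves one linear form at a time, so we now combine several of them. Let $q=\binom{D+\nu}{\nu}\le(D+1)^\nu$, so that $qE\le N_0<p$. There is a dense open set of tuples $(\ell_1,\dots,\ell_q)\in\Lambda^q$ with the following property: a polynomial of degree at most $D$ on $\Lambda$ which vanishes at all $\ell_i$ is zero. For such a tuple and $f\in S_{\le p-qE}$, consider
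$$m'=(\ell_1^E\cdots\ell_q^Ef\xi)*w .$$
By \eqref{head}, $\la g'[\ell]L_N^{\otimes(d-1)}\ra m'=0$ for each $\ell=\ell_i$, and hence for all $\ell$. So $m'\in M(g',N)=0$. The products $\ell_1^E\cdots\ell_q^E$ span the space of forms of degree $qE$. Therefore $L_p*w=0$.
\end{proof}

We say that $m\in M$ satisfies $Q_j(g,N)$ if
$$\la g[\ell]\,\theta_1\otimes\dots\otimes\theta_d\ra m=0$$
whenever $\ell\in\Lambda$ and at most $j$ of the elements $\theta_i\in L$ lie outside $L_N$. Thus $Q_0(g,N)$ means that $m\in M(g,N)$, and $Q_d(g,N)$ means that $m\in M(g,\infty)$.

\begin{lem}\label{stab}
Suppose $m$ satisfies $Q_j(g,N+N_1+\deg g+c)$, where $N_1\ge0$. If $\xi\in L_{N_1}$, then $\xi m$ satisfies $Q_j(g^2,N)$. If $j\ge1$, then $\xi m$ satisfies $Q_{j-1}(g^2,N)$ for every $\xi\in L$.
\end{lem}
\begin{proof}
For $\Theta\in L^{\otimes d}$ we have
$$\la g^2[\ell]\Theta\ra\,\xi m=\xi\la g^2[\ell]\Theta\ra m-\sum_{i=1}^d\la g[\ell]\Theta_i\ra m,$$
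where
$$\Theta_i=g[\ell]\,(\ad\,\xi)_i\Theta+2\frac{\partial g}{\partial z_i}[\ell]\ \xi(\ell)_i\,\Theta .$$
On the right, the subscript $i$ indicates action in the $i$-th place. In passing from $\Theta$ to $\Theta_i$, the degree grows by at most $\deg g$ in every place other than $i$. If $\xi\in L_{N_1}$, then by \eqref{deg} it grows by at most $N_1+\deg g+c$ in place $i$. Both assertions follow.
\end{proof}

\begin{prp}\label{exact}
Let $d$ be the smallest effective number. Then $M(g,\infty)\ne0$ for some non-zero $g\in\C[z_1,\dots,z_d]$.
\end{prp}
\begin{proof}
We have $d\ge1$, and $d-1$ is not effective. So there is a constant $C_0$ such that
\begin{equation}\label{min}
M(h,N)=0\quad\text{for }\ 0\ne h\in\C[z_1,\dots,z_{d-1}],\ \ N\ge C_0(\deg h+1)^{\nu+1}.
\end{equation}
Choose $0\ne m\in M(g,N)$ with $N/(D+1)^{\nu+1}$ very large, where $D=\deg g$. How large will depend only on $d$, $c$, $\nu$ and $C_0$.

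We may replace $g$ by $\Delta_d^2\prod_{\sigma\in S_d}\sigma g$, and decrease $N$ by the degree of this polynomial. The ratio remains large. So we assume that $g$ is symmetric and divisible by $\Delta_d^2$. By Lemma \ref{loc}, the element $\la g[\ell]\,\theta_1\otimes\dots\otimes\theta_d\ra$ is then symmetric in the $\theta_i$.

We show that for $j<d$, as long as the ratio is large, $Q_j(g,N)$ implies $Q_{j+1}(g,N')$ with $N'=\lfloor N/2d\rfloor$. After $d$ such steps we obtain $Q_d$, which is the assertion.

Fix $\ell$, and fix $\theta_2,\dots,\theta_d$ of which at most $j$ lie outside $L_{N'}$. By symmetry it is enough to show that
$$\la g[\ell]\,\xi\otimes\theta_2\otimes\dots\otimes\theta_d\ra m=0\quad\text{for all }\xi\in L.$$
Write $g=\sum_i z_1^ig_i(z_2,\dots,z_d)$. The vector in question equals $\xi*w$, where
$$w=\sum_i\ell^i\otimes m_i,\qquad m_i=\la g_i[\ell]\,\theta_2\otimes\dots\otimes\theta_d\ra m .$$
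By $Q_j(g,N)$ we have $L_N*w=0$.

Each $m_i$ is a combination of vectors $\theta'_2\cdots\theta'_dm$ in which at most $j$ factors lie outside $L_{N'+D}$. Apply Lemma \ref{stab} $d-1$ times, with $N_1=N'+D$. It gives $m_i\in M(G,N'')$, where
$$G=g^{2^{d-1}},\qquad N''=N-d(N'+D+\deg G+c)\ge N/2-d(2^dD+c).$$
Let $G'$ be the leading coefficient of $G$ in $z_d$. Since the ratio is large, \eqref{min} gives $M(G',N''-2c-2)=0$. For the same reason, $N$ exceeds the number $N_0$ that Lemma \ref{ext} attaches to $G$. That lemma now shows that $L*w=0$.
\end{proof}

\emph{Proof of Theorem \ref{key}.}
By Lemma \ref{count} and Proposition \ref{exact}, there is a non-zero $m\in M(g,\infty)$, with $g\neq0$ in $d$ variables. Put $e=\deg g+1$. Let $\kappa$ bound the number of points in a fiber of the finite morphism $X\to{\rm Spec}\,S$, and put $p=\kappa de$. Consider the ideal
$$\mathfrak b=\{F\in A_p\mid \la FL^{\otimes p}\ra m=0\}.$$
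Let $a\in A$ and $\ell\in\Lambda$, and let $i_1,\dots,i_d$ be distinct. Then $\mathfrak b$ contains
$$\Delta_p[a]^2\cdot g(z_{i_1},\dots,z_{i_d})[\ell],$$
because the places $i_1,\dots,i_d$ can be moved to the right end.

Let $x_1,\dots,x_p$ be distinct points of $X$. Choose $a$ taking distinct values at them, and $\ell$ taking at least $de$ distinct values. Pick $d$ disjoint sets of $e$ of these values. The polynomial $g$ does not vanish identically on their product, so $(x_1,\dots,x_p)$ is not a zero of $\mathfrak b$.

Thus $\ff_p$ vanishes on the zeros of $\mathfrak b$. By the Nullstellensatz, $\ff_p^{\,b}\subset\mathfrak b$ for some $b$. So $\Omega_{p,b}$ annihilates $m$, and by Lemma \ref{loc} it annihilates $Um$.
\hfill\qed

\section{$A$-envelope of a simple module}

Let $M$ be a simple $L$-module annihilated by some space of differentiators. Define the \emph{number of points} $k(M)$ to be the least $k\ge0$ such that $\Omega_{k+1,b}M=0$ for some $b$. Only the trivial module has $k(M)=0$. We assume that $k=k(M)\ge1$, and fix such a $b\ge2$.

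The space $\Hom(L^{\otimes k},M)$ has compatible actions of $A_k$ and $L$, given by
$$(F\phi)(w)=\phi(Fw),\qquad (\xi\phi)(w)=\xi\phi(w)-\phi(\ad\,\xi(w)).$$
The map
$$\iota:M\to\Hom(L^{\otimes k},M),\qquad \iota(m)(w)=\la w\ra m,$$
is a homomorphism of $L$-modules.

\begin{dfn}
The \emph{$A$-envelope} of $M$ is $\widetilde M=A_k\,\iota(M)$.
\end{dfn}

Fix $0\ne m_0\in M$. The annihilator of $\iota(m_0)$ in $A_k$ has a zero with pairwise distinct coordinates. Otherwise it would contain a power of $\ff_k$, and some $\Omega_{k,b'}$ would annihilate $M$, contrary to the choice of $k$. Choose $a\in A$ separating the coordinates of this zero, and put
$$\delta=\Delta_k[a],\qquad B=A_k[\delta^{-1}],\qquad \widetilde M_\delta=B\otimes_{A_k}\widetilde M .$$
The image of $\iota(m_0)$ in $\widetilde M_\delta$ is non-zero, so $M$ embeds in $\widetilde M_\delta$.

\begin{prp}\label{env}
The actions of $A_k$ and $L$ on $\widetilde M_\delta$ come from a structure of $\DD_b^{\otimes k}$-module.
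\end{prp}
\begin{proof}
The Lie--Rinehart algebra $B\otimes L$ over $B$ acts on $\widetilde M_\delta$ by the operators $F\circ\xi$. View $A_k\otimes L$ as an $A_{k+1}$-module, giving the number $0$ to the place occupied by $L$. Put $\mathfrak a=\prod_{i=1}^k\dd_{0i}$.

Let $\tau=\sum F_\alpha\otimes\xi_\alpha\in\ff_k^{\,b}\mathfrak a^b(A_k\otimes L)$, and let $\phi=G\iota(m)$ with $G\in A_k$. Then
$$(\tau\phi)(w)=\Big\la\sum_\alpha\xi_\alpha\otimes GF_\alpha w\Big\ra m-\phi\Big(\sum_\alpha\ad\,\xi_\alpha(F_\alpha w)\Big).$$
The first term vanishes because $\ff_k\mathfrak a=\ff_{k+1}$. The argument of $\phi$ is the sum over $i$ of the brackets of place $0$ with place $i$, applied to a tensor that lies in every $\dd_{0i}^2L^{\otimes(k+1)}$. It vanishes by Lemma \ref{loc}.

Elements of $\mathfrak a(A_k\otimes L)$ have zero anchor, so they commute with $B$. Since $\delta\in\ff_k$, it follows that $\mathfrak a^b(B\otimes L)$ annihilates $\widetilde M_\delta$.

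The diagonal map $L\to J_b^{[k]}$ extends $B$-linearly to a homomorphism of Lie--Rinehart algebras
$$B\otimes L\ \longrightarrow\ B\otimes_{A_k}J_b^{[k]}=\bigoplus_{i=1}^k(B\otimes L)\big/\dd_{0i}^b(B\otimes L).$$
The ideals $\dd_{0i}$ become pairwise comaximal once $\delta$ is inverted. By the Chinese Remainder Theorem, this homomorphism is surjective with kernel $\mathfrak a^b(B\otimes L)$. Hence $J_b^{[k]}$ acts on $\widetilde M_\delta$ as required.
\end{proof}

The next statement is the analogue of the fact that the $A$-cover of a cuspidal module is cuspidal.

\begin{prp}\label{size}
The $\DD_b^{\otimes k}$-submodule of $\widetilde M_\delta$ generated by $M$ has Gelfand--Kirillov dimension at most $\GK M$.
\end{prp}
\begin{proof}
We first find a polynomial $g$ with $M(g,\infty)=M$ and $M(g',\infty)=0$. Define $\mathfrak e_d\subset\ff_d$ in the same way as $\ff_d$, but using only the differences $h_i-h_j$ with $h\in I$. This ideal is $L$-stable, because $I$ is. Let $d$ be minimal such that $\la\mathfrak e_d^{\,s}L^{\otimes d}\ra M=0$ for some $s$. Then $2\le d\le k+1$. Put $g=\Delta_d^s$, so that $M(g,\infty)=M$ and $g'=\Delta_{d-1}^s$.

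Suppose $0\ne m\in M(g',\infty)$. Every common zero of the functions $g'[\ell]$ has two coordinates with the same image in ${\rm Spec}\,S$. By the Nullstellensatz, $\la\mathfrak e_{d-1}^{\,s'}L^{\otimes(d-1)}\ra$ annihilates $m$ for some $s'$. It then annihilates $M$, a contradiction.

So Lemma \ref{ext} applies with $N=\infty$. It gives an $N_0$ such that $L_{N_0}*w=0$ implies $L*w=0$, for every $w\in A\otimes M$. Choose $N_1$ with $\delta^2L_{N_0}^{\otimes k}\subset L_{N_1}^{\otimes k}$.

Suppose $\phi\in\widetilde M$ vanishes on $L_{N_1}^{\otimes k}$. Then $\delta^2\phi$ vanishes on $L_{N_0}^{\otimes k}$. Fix all arguments of $\delta^2\phi$ except one. By Lemma \ref{loc} we can move that place to the left end, so the resulting map has the form $\xi\mapsto\xi*w$. We can therefore enlarge the range of the arguments from $L_{N_0}$ to $L$, one place at a time. We conclude that $\delta^2\phi=0$. Thus the image of $\phi$ in $\widetilde M_\delta$ is determined by the restriction of $\phi$ to $L_{N_1}^{\otimes k}$.

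Let $A_{k,p}$ be the span of the products of at most $p$ elements of a finite generating set of $A_k$. By the proof of Proposition \ref{env}, a finite generating set of $\DD_b^{\otimes k}$ acts by elements of $B$ and of $B\otimes L$. So there is a constant $C$ such that words of length at most $p$ send $\iota(m_0)$ into
$$\delta^{-Cp}A_{k,Cp}\,\iota(U_{Cp}m_0).$$
Elements of $A_{k,Cp}\,\iota(U_{Cp}m_0)$ map $L_{N_1}^{\otimes k}$ into $U_{C'p}m_0$, for another constant $C'$. Hence the displayed subspace of $\widetilde M_\delta$ has dimension at most $\dim L_{N_1}^{\otimes k}\cdot\dim U_{C'p}m_0$. It remains to apply Lemma \ref{fg}.
\end{proof}

We now put these results together.

\begin{thm}\label{main}
Let $L$ be an admissible Lie--Rinehart algebra of finite type, for example one with finitely many fixed points. For a simple $L$-module $M$ the following are equivalent:

(1) $\GK M<\infty$;

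(2) $\Omega_{d,b}M=0$ for some $d$ and $b$;

(3) $M$ is an $L$-submodule of a simple $\DD_r^{\otimes k}$-module $T$, for some $k$ and $r$.

In this case one can take $k=k(M)$ and $\GK T=\GK M$. Consequently, $\GK M$ is an integer, $\GK M\ge\rho\,k(M)$, and the algebra $U/{\rm Ann}\,M$ has finite Gelfand--Kirillov dimension.
\end{thm}
\begin{proof}
Theorem \ref{key} shows that (1) implies (2). Proposition \ref{bern} shows that (3) implies (1), with $\GK M\le\GK T$.

Assume (2). If $M$ is trivial, take $k=0$. Otherwise, the $\DD_b^{\otimes k}$-submodule of $\widetilde M_\delta$ generated by $M$ is cyclic, so it has a simple quotient $T$. The image of $M$ generates $T$. It is therefore non-zero, and $M$ embeds in $T$. By Proposition \ref{size}, $\GK T\le\GK M$.

The remaining assertions follow from Proposition \ref{bern}, and from the fact that ${\rm Ann}\,M$ contains the kernel of $U\to\DD_r^{\otimes k}$.
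\end{proof}

\begin{rem}\label{need}
The theorem fails without admissibility. The algebra $L=\C[x,y]\,y\partial_y$ has a line of fixed points. It has the one-dimensional module
$$fy\partial_y\mapsto\int_0^1f(x,0)\,dx .$$
The differentiator $\la\Delta_d[x]^{2b}(y\partial_y)^{\otimes d}\ra$ acts on it by a positive number, for all $d$ and $b$.
\end{rem}

\section{Simple modules for solenoidal Lie algebras}

Let $A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $\mu\in\C^n$ satisfy $\mu\cdot s\ne0$ for all non-zero $s\in\Z^n$, and put $d_\mu=\sum\mu_it_i\,\partial/\partial t_i$. The solenoidal Lie algebra $W_\mu=Ad_\mu$ has the basis $e(s)=t^sd_\mu$, $s\in\Z^n$. It has no fixed points, and $\rho=1$.

Let $\mathcal A=A[d_\mu]$ be the algebra of differential operators along the foliation. Let $\mathfrak m=(t_1-1,\dots,t_n-1)$ and $\mathfrak g_r=\mathfrak mW_\mu/\mathfrak m^rW_\mu$. This is a finite-dimensional solvable Lie algebra. The class $X(s)\in\mathfrak g_r$ of $(t^s-1)d_\mu$ is a polynomial in $s$ without constant term. We write $X_j(s)$ for its homogeneous part of degree $j$.

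As in \cite[Section 3]{BF1}, the elements $t^{-s}\otimes e(s)-1\otimes d_\mu$ of $A\otimes W_\mu$ commute with $A$ and with $d_\mu$. They satisfy the commutation relations of the elements $(t^s-1)d_\mu$. For $s\ne0$ they form, together with $1\otimes d_\mu$, an $A$-basis of $A\otimes W_\mu$. Hence
\begin{equation}\label{sol}
\DD_r\cong\mathcal A\otimes U(\mathfrak g_r),\qquad e(s)\mapsto t^s\big(d_\mu+X(s)\big).
\end{equation}
By Theorem \ref{main}, the simple $W_\mu$-modules of finite Gelfand--Kirillov dimension are exactly the simple $W_\mu$-submodules of simple modules over the algebras $\mathcal A^{\otimes k}\otimes U(\mathfrak g_r)^{\otimes k}$.

For an $\mathcal A$-module $P$ and $\alpha\in\C$, let $P_\alpha$ be $P$ with $X(s)$ acting as the scalar $\alpha\,\mu\cdot s$. The cuspidal modules $T(\alpha,\beta)$ of \cite{BF1} are of this form, with $P$ free of rank one over $A$.

\begin{thm}\label{one}
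The simple $W_\mu$-modules with $k(M)=1$ are the following:

$\bullet$ the simple $\mathcal A\otimes U(\mathfrak g_r)$-modules, $r\ge1$, which are not of the form $P_0$ or $P_1$;

$\bullet$ the modules $P_0$, where $P$ is a simple $\mathcal A$-module not isomorphic to $A$;

$\bullet$ the module $A/\C$.
\end{thm}
\begin{proof}
By Theorem \ref{main}, we need to find the simple submodules of a simple $\DD_r$-module $T$. Let $j\ge1$ be minimal such that $X_i$ acts on $T$ by zero for all $i>j$. On $T$ we have
$$e(m-s)e(s)=t^m\big(d_\mu+\mu\cdot s+X(m-s)\big)\big(d_\mu+X(s)\big).$$
This is a polynomial in $s$ of degree at most $2j$. Its part of degree $2j$ is $t^mQ(s)$, where
$$Q(s)=(-1)^jX_j(s)^2\ \text{ if } j\ge2,\qquad Q(s)=\big(\mu\cdot s-X_1(s)\big)X_1(s)\ \text{ if } j=1.$$

The space $\Omega_{2,b}$ is spanned by the finite differences of order $b$ in $s$ of the products $e(m-s)e(s)$. So $\Omega_{2,2j+1}T=0$, and the image $\mathcal C$ of $\Omega_{2,2j}$ in ${\rm End}\,T$ is the $A$-span of the coefficients of $Q$. The space $\mathcal C$ commutes with $A$ and is stable under $\ad\,W_\mu$.

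Suppose $\mathcal C\ne0$. The common kernel of $\mathcal C$ is a $\DD_r$-submodule, so it is zero. If $M\subset T$ is a non-zero $W_\mu$-submodule, then $\mathcal CM\subset M$ is a non-zero $\DD_r$-submodule. Hence $M=T$.

Suppose $\mathcal C=0$. If $j\ge2$, the operators $X_j(s)$, $s\in\C^n$, commute, have square zero, and span an ideal in the image of $\mathfrak g_r$. Their common kernel is a non-zero submodule, so $X_j=0$ on $T$, a contradiction. Thus $j=1$. The same argument applies to the operators $X_1(s)$ with $s\in\C^n$ and $\mu\cdot s=0$, so these vanish. Then $X(s)$ is $\mu\cdot s$ times a central operator, which is idempotent because $Q=0$. So $T$ is $P_0$ or $P_1$, for a simple $\mathcal A$-module $P$.

On $P_0$ the element $e(s)$ acts as $t^sd_\mu$. A submodule $M$ with $d_\mu M\ne0$ contains the $\mathcal A$-submodule $Ad_\mu M$, so it equals $P$. Hence $P_0$ is simple if $d_\mu$ is injective on $P$. Otherwise $P\cong\mathcal A/\mathcal Ad_\mu=A$, and $\C$ is the only proper non-zero submodule.

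On $P_1$ the element $e(s)$ acts as $d_\mu t^s$. A non-zero submodule $M$ satisfies $AM=P$, so it contains $d_\mu P$. The map $d_\mu:P_0\to P_1$ is a homomorphism of $W_\mu$-modules. Hence the unique simple submodule $d_\mu P$ of $P_1$ is isomorphic to $P_0$ or to $A/\C$.
\end{proof}

\begin{cor}
Let $n\ge2$. The non-trivial simple $W_\mu$-modules of Gelfand--Kirillov dimension less than $2$ are the spaces $\C[z]$ with the action
\begin{equation}\label{poly}
e(s)\,p(z)=\lambda^s\big(z+(\alpha-1)\,\mu\cdot s\big)\,p(z-\mu\cdot s),
\end{equation}
where $\lambda\in(\C^*)^n$ and $\alpha\in\C\setminus\{1\}$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, such a module embeds in a simple $\DD_r$-module $T$ with $\GK T<2$. Take $\mathfrak p$, $Y$ and $e$ as in Proposition \ref{bern}. If $e=0$, then $\mathfrak p$ is stable under $d_\mu$. It is then zero, because $\mu$ is generic, and so $\GK T\ge n\ge2$. Thus $e=1$ and $Y$ is a point $\lambda$.

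Let $V\subset T$ be the subspace annihilated by $\mathfrak p$. It is a $\mathfrak g_r$-module, and by \eqref{kash} the submodule it generates is $\C[d_\mu]\otimes V$. So $T=\C[d_\mu]\otimes V$ and $V$ is simple. If $V$ were infinite-dimensional, the growth of $T$ would be at least quadratic. Hence $V$ is finite-dimensional. By \cite[Section 3]{BF1}, it is then one-dimensional, with $X(s)=\alpha\,\mu\cdot s$.

Formula \eqref{sol} now gives \eqref{poly}. By the proof of Theorem \ref{one}, this module is simple for $\alpha\ne1$. For $\alpha=1$ its simple submodule is isomorphic to the module with $\alpha=0$. All these modules have linear growth.
\end{proof}

\begin{rem}
Every number of points occurs. Let $M$ be the tensor product of $k$ simple modules \eqref{poly} with distinct parameters $\lambda^{(1)},\dots,\lambda^{(k)}$. For the Witt algebra such products were studied in \cite{TZ}.

Each vector of the $i$-th factor is annihilated by the fields that vanish to high order at $\lambda^{(i)}$. By the Chinese Remainder Theorem, on any finite-dimensional subspace of $M$ the algebra $W_\mu$ acts as $k$ independent copies of itself. So $M$ is simple. The ideal $\ff_k^{\,b}$ contains functions equal to $1$ to any order at $(\lambda^{(1)},\dots,\lambda^{(k)})$, so $\Omega_{k,b}M\ne0$ for every $b$. Since $\GK M\le k$, Theorem \ref{main} gives $k(M)=\GK M=k$.
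\end{rem}

\end{document}
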